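\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ur}{\underline{r}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
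\allowdisplaybreaks

\begin{document}

\title[Zakharov System on $\T$]{Sharp Global Well-Posedness for the Zakharov System on $\T$ with Fourier-Lebesgue Wave Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frac12\le s<2$. We prove that the one-dimensional periodic Zakharov system is globally well-posed for Schr\"odinger data in $H^s$ and wave data in $\FL^{\beta,\infty}$ if and only if $\beta>\max\{-\frac12,s-\frac32\}$. The solutions grow at most polynomially. Global existence was previously known for $\frac12<s<1$ and $\beta>\frac1{2(2-s)}$. We also treat Schr\"odinger data in $\FL^{\alpha,\infty}$ with $\alpha$ slightly less than one. This gives a deterministic global theory in a space of full Gibbs measure.
\end{abstract}

\maketitle

\section{Introduction \& Statement of Results}

We study the Zakharov system on $\T=\R/2\pi\Z$,
\begin{equation}\label{ZS}
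\begin{cases}
iu_t+u_{xx}=nu,\\
n_{tt}-n_{xx}=(|u|^2)_{xx},\\
(u,n,n_t)|_{t=0}=(u_0,n_0,n_1).
\end{cases}
\end{equation}
Zakharov \cite{Zak} proposed it to describe Langmuir waves in a plasma, with $u$ the complex amplitude of the electric field and $n$ the real fluctuation of the ion density. The spatial mean of $n$ only rotates the phase of $u$, so we take $n_0$ and $n_1$ to have mean zero. Then $n=n^++n^-$, where $n^\pm$ are real, have mean zero, and solve
\[ (\partial_t\pm\partial_x)n^\pm=\mp\tfrac12\partial_x|u|^2. \]
Smooth solutions conserve $\|u\|_{L^2}$, as well as the energy and momentum
\[ E=\|u_x\|_{L^2}^2+\|n^+\|_{L^2}^2+\|n^-\|_{L^2}^2+\int n|u|^2,\qquad P=\Im\int\bar uu_x+\|n^+\|_{L^2}^2-\|n^-\|_{L^2}^2. \]

Takaoka \cite{Taka} proved local well-posedness in $H^{\frac12}\times L^2\times H^{-1}$, the lowest Sobolev regularity that direct iteration reaches. Smooth data have global smooth solutions; see \cite{Bour1,ET}. Bourgain \cite{Bour1} constructed local solutions in a rougher class of Fourier-Lebesgue type, and showed that almost all of them, with respect to the Gibbs measure, are global. On $\R$, conservation of mass gives global solutions in $L^2\times H^{-\frac12}\times H^{-\frac32}$ \cite{CHT}, but the local theory behind this has no counterpart on $\T$. On $\T^2$, below the ground state mass, global well-posedness in $H^s\times L^2\times H^{-1}$ is due to Kishimoto \cite{Kish} for $\frac9{14}<s<1$ and to Wang \cite{Wang} for $\frac12<s<1$.

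For wave data on $\T$ rougher than $L^2$, the best deterministic global result that we know is Compaan's. Set
\[ \|f\|_{\FL^{\beta,\infty}}=\sup_k\,\lb k\rb^\beta|\widehat f(k)|, \]
and let $\cW^\beta$ be the space of real mean-zero pairs in $\FL^{\beta,\infty}\times\FL^{\beta-1,\infty}$. Throughout, $V$ is the free wave with data $(n_0,n_1)$.

\begin{thm}[\cite{Com}]\label{ComThm}
Let $\frac12<s<1$ and $\frac1{2(2-s)}<\beta\le\frac12$. For data in $H^s\times\cW^\beta$, the system \eqref{ZS} has a global solution, and $\|u\|_{H^s}+\|n-V\|_{L^2}$ grows at most polynomially.
\end{thm}

The proof combines the high-low method \cite{Bour2} with the I-method \cite{CKSTT}. It needs $\beta>\frac13$, whereas Gibbs data lie just below $\beta=0$. Our aim is to find the exact range of $\beta$.

A new difficulty appears at $\beta=0$. A free wave couples the Schr\"odinger frequencies $k$ and $j$ resonantly when $k+j=\pm1$. For $\beta<0$ this coupling is an unbounded operator, so the term $Vu$ cannot be iterated. We instead solve the linear Schr\"odinger equation with the whole real potential $n$, using conservation of mass and commutator estimates. Only $n-V$ is found by iteration. A wave travelling with speed $\pm1$ leaves $\tau\pm k$ unchanged, where $\tau$ is the time frequency, and for this reason we measure the regularity of $u$ by the smaller of $|\tau\pm k|$. Weights in the time frequency, of a different form, were used for the Zakharov system by Candy, Herr and Nakanishi \cite{CHN}.

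The linear theory controls $u$ in terms of a frequency threshold $\La$, which is roughly the size of $n-V$ in $L^2$. An almost conservation law then bounds this size by a power of $\La$ less than one. This last step follows the idea of the I-method, but our multiplier acts in the time frequency and is applied once on the whole time interval.

We now state the main result. The class in which uniqueness holds is given in \eqref{class} below.

\begin{thm}\label{mainThm}
Let
\[ \tfrac12\le s<2\quad\text{and}\quad\beta>\max\{-\tfrac12,\,s-\tfrac32\}. \]
For all data in $H^s\times\cW^\beta$, the system \eqref{ZS} has a unique global solution. For each $T>0$, the map from the data to
\[ \bigl(u,\,n-V,\,\partial_t(n-V)\bigr)\in C([-T,T];H^s\times L^2\times H^{-1}) \]
is continuous. Moreover,
\begin{equation}\label{growth}
\|u(t)\|_{H^s}+\|(n-V)(t)\|_{L^2}+\|\partial_t(n-V)(t)\|_{H^{-1}}\le C\lb t\rb^{C_0},
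\end{equation}
where $C_0$ depends only on $s$ and $\beta$, and $C$ depends also on the norm of the data.
\end{thm}

For $\frac12\le s\le1$ the condition is simply $\beta>-\frac12$. In terms of Sobolev regularity, the wave data go down to $H^{-1+}$, compared with $H^{-\frac16+}$ in Theorem \ref{ComThm}. The range of $\beta$ is optimal, and its endpoint fails.

\begin{thm}\label{sharpThm}
Let $s\ge\frac12$, $\beta\le\max\{-\frac12,s-\frac32\}$ and $T>0$. There are smooth wave data tending to zero in $\cW^\beta$ such that the solutions $u$ with $u_0=1$ do not converge to the constant solution $1$ in $C([0,T];H^s)$. If $\beta\le-\frac12$, they do not converge to it even as distributions.
\end{thm}

It was suggested in \cite{Com} that one might also allow Schr\"odinger data in $\FL^{\alpha,\infty}$ with $\alpha\le1$. We prove this for the whole range of $\beta$. The space $X^\delta$ in the next statement is defined in \eqref{Xdef}. It contains $\FL^{\alpha,\infty}$ for every $\alpha>1-\delta$.

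\begin{thm}\label{roughThm}
Let $\beta>-\frac12$, and let $\delta>0$ be sufficiently small depending on $\beta$. For all data in $X^\delta\times\cW^\beta$, the system \eqref{ZS} has a unique global solution, and \eqref{growth} holds with $s=\frac12-\delta$. The continuity statement of Theorem \ref{mainThm} holds with this $s$ when $u_0$ ranges over a bounded subset of $X^\delta$.
\end{thm}

\begin{remark}
We have not optimized $\delta$ or $C_0$. In particular, we do not claim to improve the explicit growth exponents of \cite{Com} in the range of Theorem \ref{ComThm}. We assert nothing about general $H^s$ data with $s<\frac12$.
\end{remark}

The Gibbs measure of \cite{Bour1} is absolutely continuous with respect to a Gaussian measure under which $k\widehat{u_0}(k)$, $\widehat{n_0}(k)$ and $\widehat{n_1}(k)/k$ have bounded variances. By the Borel-Cantelli lemma, these sequences almost surely grow more slowly than any power of $|k|$. Thus global existence for such data does not depend on randomness or on the invariance of the measure.

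\begin{cor}
There are $\alpha<1$ and $\beta<0$ such that every element of $\FL^{\alpha,\infty}\times\cW^\beta$ generates a unique global solution of \eqref{ZS}. This space has full Gibbs measure.
\end{cor}

We finish this section with the norms. Write $v=\sum_k\int\wt v(k,\tau)e^{i(kx+\tau t)}d\tau$ and $\cL=i\partial_t+\partial_x^2$. We denote a symbol and its Fourier multiplier by the same letter, and the $L^2_{t,x}$ inner product by $(\cdot,\cdot)$. Fix an even $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. For $\La\ge100$ put $\mu=\La^{2/3}$ and
\begin{gather*}
J(x)=1+\frac{|x|}\La,\qquad p(x)=1+\frac\La{|x|},\qquad a_s(x)=\frac{J(x)^s}{p(x)}=\frac{|x|}{\La}J(x)^{s-1},\qquad w(x)=\frac{|x|}{p(x)}=\La a_{\frac12}(x)^2,\\
\sigma=\tau+k^2,\qquad D=(\mu^2+k^2+|\tau|)^{\frac12},\qquad \nu=\bigl(\mu^2+\bigl||\tau|-|k|\bigr|\bigr)^{\frac12},\\
q=1+\frac{|\sigma|}{Dp(D)^2},\qquad \omega=p(D)q=p(D)+\frac{|\sigma|}{D+\La}.
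\end{gather*}
For $m$ real with spatial mean zero, put $M(l,\tau)=(1+|\tau|/|l|)|\wt m(l,\tau)|$. Define
\begin{gather*}
\|f\|_{H^s_\La}=\|J(k)^s\widehat f\|_{\ell^2},\qquad \|v\|_{Z^s}=\|a_s(\nu)\omega\wt v\|_{L^2},\qquad \|F\|_{\cN^s}=\La^{-1}\|a_s(\nu)J(D)^{-\gamma}\wt F\|_{L^2},\\
\|F\|_{H^b_\pm}=\|\lb\tau\pm l\rb^b\wt F(l,\tau)\|_{L^2},\qquad \|m\|_{Y^b}=\|\lb|\tau|-|l|\rb^bM\|_{L^2},
\end{gather*}
where $\gamma\in(0,1)$ is fixed in the next section. With $\chi_{t_0}(t)=\psi((t-t_0)/2)$ and $T\ge1$, set
\[ \|u\|_{\cZ^s_T}=\sup_{t_0\in\R}e^{-|t_0|/T}\bigl(\|u(t_0)\|_{H^s_\La}+\|\chi_{t_0}u\|_{Z^s}\bigr). \]
Different values of $\La$ give equivalent norms. \emph{Implicit constants never depend on $\La$.} Shifting $\tau$ by $\theta$ changes each weight by a factor $O(\lb\theta\rb^C)$, so smooth time cutoffs are bounded on these spaces.

For $x\ge y\ge\mu$ and $s\ge-1$ we have
\[ p(x)^2\lesssim x,\qquad w(x)\gtrsim x^{\frac12},\qquad a_0(x)\gtrsim\La^{-\frac13},\qquad \frac yx\le\frac{a_s(x)}{a_s(y)}\le\Bigl(\frac xy\Bigr)^{\max\{1,s\}}, \]
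and $a_s$ is increasing if $s\ge0$. We use these facts without comment. Also
\begin{equation}\label{embed}
a_s(\nu)\omega\gtrsim J(D)^s,\qquad 0\le s\le1.
\end{equation}
If $\nu\approx D$, this follows from $\omega\ge p(D)$. If $\nu\ll D$, then $|\sigma|\approx D^2$, and the left side is $\gtrsim\La^{-1/3}D^2/(D+\La)\gtrsim J(D)$.

Finally, for small $\delta\ge0$ let $\psi_K(x)=\psi\bigl(4K^{12\delta}(\frac{x}{K\La}-1)\bigr)$ and
\begin{equation}\label{Xdef}
\|f\|_{X^\delta_\La}=\|f\|_{H^{1/2-\delta}_\La}+\sup_{K\ge2}K^{\frac12+5\delta}\|\psi_K(|k|)\widehat f\|_{\ell^2}.
\end{equation}
The space $X^\delta$ is given by the same formula with $\La=1$. Note that $X^0=H^{\frac12}$. The support of $\psi_K$ is covered by $O(\La^{12\delta})$ of the corresponding intervals for $\La=1$, and it follows that
\[ \|f\|_{X^\delta_\La}\lesssim\|f\|_{X^\delta}\lesssim\La\|f\|_{X^\delta_\La}. \]
Uniqueness in Theorem \ref{roughThm}, and in Theorem \ref{mainThm} with $\delta=0$, is among solutions with
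\begin{equation}\label{class}
u\in C(\R;H^{\frac12-\delta})\cap L^\infty_{\rm loc}(\R;X^\delta)\cap Z^{\frac12-\delta}_{\rm loc}.
\end{equation}
For such $u$, Proposition \ref{bilinear} puts $n-V$ in $Y^{3/5}_{\rm loc}$, and Lemma \ref{product} defines the product $nu$.

\section{Proof of Theorems \ref{mainThm} and \ref{roughThm}}

The hypotheses on $\beta$ are open. After lowering $\beta$, we may assume that $|\beta|<\frac12$ and that $V=V^+(x-t)+V^-(x+t)$ lies in the closure $\cV$ of the smooth real mean-zero free waves in the norm $\|V\|_\beta=\sum_\pm\|V^\pm\|_{\FL^{\beta,\infty}}$. Fix $\bar s$ and $\gamma$ with
\[ 1<\bar s<2-\gamma<\beta+\tfrac32. \]
Let $\ep>0$ be sufficiently small in terms of $\beta,\bar s,\gamma$. Let $0\le\delta\le\min\{\frac{\ep}{18},\frac1{100}\}$ and $s_0=\frac12-\delta$.

The argument rests on the following two propositions, proved in Sections \ref{secLin} and \ref{secBil}.

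\begin{prop}\label{linear}
Let $\frac12<b\le1$ and $0<s<\min\{\bar s,2b\}$. There is $c_*>0$ such that the following holds whenever $T\ge1$, $V\in\cV$, $m\in Y^b$ and
\begin{equation}\label{small}
\fe\, T\log\La\le c_*,\qquad \fe:=\La^{-\ep}(1+\|V\|_\beta)+\La^{-1}\|m\|_{Y^b}.
\end{equation}
\begin{enumerate}[(i)]
\item For $u_0\in H^s$, the problem $\cL u=(V+m)u$, $u(0)=u_0$, has a solution $u=U_{V,m}u_0\in C(\R;H^s)$ with $\|u\|_{\cZ^s_T}\lesssim\|u_0\|_{H^s_\La}$. It depends continuously in $\cZ^s_T$ on $(u_0,V,m)$. On any interval around $0$, it is the only solution in $C_tL^2\cap Z^0_{\rm loc}$.
\item If $m'$ also satisfies \eqref{small}, then $\|U_{V,m}u_0-U_{V,m'}u_0\|_{\cZ^s_T}\le C(\La,T)\|m-m'\|_{Y^b}\|u_0\|_{H^s}$.
\item $\|(U_{V,m}u_0)(t)\|_{X^\delta_\La}\lesssim e^{|t|/T}\|u_0\|_{X^\delta_\La}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{bilinear}
With $\xi=(k,\tau)$ and $\xi'=(j,\tau')$ ranging over $\Z\times\R$,
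\begin{align}
\|\partial_x(v\bar g)\|_{H^{-2/5}_\pm}&\lesssim\La\|v\|_{Z^{s_0}}\bigl(\|g\|_{Z^{s_0}}+\|g\|_{L^\infty_tX^\delta_\La}\bigr),\label{B1}\\
\iint|k-j|M(\xi-\xi')|\wt v(\xi)||\wt g(\xi')|\,d\xi\,d\xi'&\lesssim\La\|m\|_{Y^{11/20}}\|v\|_{Z^{s_0}}\bigl(\|g\|_{Z^{s_0}}+\|g\|_{L^2_tX^\delta_\La}\bigr).\label{B2}
\end{align}
\end{prop}

We first treat data in $X^\delta\times\cV$ of norm at most $A$. For this we may assume $\beta\le0$, and we take $b=\frac{11}{20}$.

\subsection{Local solutions}
Given a real function $\rho$ and $T>0$, let
\[ (\partial_t\pm\partial_x)m^\pm=\mp\tfrac12 1_{[-T,T]}\partial_x\rho,\qquad m^\pm(0)=0,\qquad \mathcal M_T\rho=\psi(t/\lb T\rb)(m^++m^-). \]
A solution of \eqref{ZS} satisfies $n=V+\mathcal M_T|u|^2$ on $[-T,T]$. For $\frac12<b_1\le b_2\le1$, recall the standard estimates in one variable (see e.g.\ \cite{GTV})
\[ \Bigl\|\psi(t/\lb T\rb)\int_0^tG\Bigr\|_{H^{b_1}}\lesssim\lb T\rb^C\|G\|_{H^{b_1-1}},\qquad \|1_{[-T,T]}G\|_{H^{b_1-1}}\lesssim T^{b_2-b_1}\|G\|_{H^{b_2-1}}. \]
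Apply them along the characteristics. Since $\partial_t(m^++m^-)=-\partial_x(m^+-m^-)$, we obtain
\begin{equation}\label{duhamel}
\|\mathcal M_T\rho\|_{Y^{b_1}}+\sum_\pm\|\psi(t/\lb T\rb)m^\pm\|_{H^{b_1}_\pm}\lesssim T^{b_2-b_1}\lb T\rb^C\sum_\pm\|\partial_x\rho\|_{H^{b_2-1}_\pm}.
\end{equation}

Choose $\La=\La(A)$ so that \eqref{small} holds with $T=1$ on the unit ball of $Y^b$. On this ball consider
\[ m\mapsto\mathcal M_{T_0}|U_{V,m}u_0|^2. \]
Use Proposition \ref{linear} with $s=s_0$, the estimate \eqref{B1}, and \eqref{duhamel} with $b_2=\frac35$. For differences, write $|u|^2-|u'|^2=\Re\bigl((u-u')\overline{(u+u')}\bigr)$. Both the size and the Lipschitz constant of the map are then at most $C(A)T_0^{1/20}$, so it is a contraction for some $T_0=T_0(A)\le1$. Its fixed point gives a solution on $[-T_0,T_0]$. The map is continuous in $(u_0,V)\in H^{s_0}\times\cV$ on our set of data. Hence so are the fixed point and $u\in\cZ^{s_0}_1$.

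If $u$ is any solution in the class \eqref{class}, then $\|\mathcal M_{T_1}|u|^2\|_{Y^b}\to0$ as $T_1\to0$. By the uniqueness in Proposition \ref{linear}, $\mathcal M_{T_1}|u|^2$ is the fixed point for small $T_1$. Because $\beta\le0$, free waves with data in $L^2\times H^{-1}$ belong to $\cV$. We can therefore restart at any time, and uniqueness follows.

\subsection{Growth of the wave energy}
Now let the data be smooth and let $T\ge1$. Put $m=\mathcal M_T|u|^2$ and $B=\|m\|_{Y^b}$. Then $u=U_{V,m}u_0$ on $[-T,T]$. Let $\La\ge100$ be the least number satisfying \eqref{small}. Write $x\lessapprox y$ for $x\le C(A)(T\log\La)^Cy$. We will prove
\begin{equation}\label{goal}
\La\lessapprox1.
\end{equation}
We have $B\lesssim\La$. By minimality, either \eqref{goal} holds or $\La\lessapprox B$. So assume the latter, and that $\La$ is large.

On $[-T,T]$ the wave energy $\cE=2\|m^+\|_{L^2}^2+2\|m^-\|_{L^2}^2=\|m\|_{L^2}^2+\|\partial_x^{-1}m_t\|_{L^2}^2$ satisfies $\cE'=-2\int m_t|u|^2dx$. Proposition \ref{linear}, \eqref{B1}, \eqref{duhamel} and the embedding $H^{3/5}\subset C^{1/10}$ give
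\begin{equation}\label{holder}
\|m\|_{Y^{3/5}}\lessapprox\La,\qquad |\cE(t)^{\frac12}-\cE(t')^{\frac12}|\lessapprox\La|t-t'|^{\frac1{10}}.
\end{equation}
Our task is to improve the resulting bound $\cE\lessapprox\La^2$ by a power of $\La$.

On $[0,T_0]$ the local theory gives $\cE+\|u\|_{H^{s_0}}\le C(A)$. Let $T_0\le t_1\le T$ and $0<\lambda\le T_0/2$. Take a smooth cutoff $\zeta$, supported in $[0,t_1]$, which rises from $0$ to $1$ on $[0,\lambda]$, equals $1$ on $[\lambda,t_1-\lambda]$, and then falls to $0$. We require $|\zeta^{(i)}|\lesssim_i\lambda^{-i}$. Set $v=\zeta u$. Then
\[ \|v\|_{Z^{s_0}}+\|\zeta'u\|_{Z^{s_0}}+\|v\|_{L^2_tX^\delta_\La}\lessapprox\lambda^{-C}. \]
With $\kappa=\La^{1+\ep/4}$, define
\[ f(k,\tau)=-\tau\,\psi\Bigl(\frac\tau{\kappa^2}\Bigr)\psi\Bigl(\frac{4k}{\mu^2+|\tau|}\Bigr),\qquad f_0(k)=f(k,-k^2)=k^2\psi\Bigl(\frac{k^2}{\kappa^2}\Bigr)\ge0. \]
The Lipschitz constant of $f$ is $O(1)$. Pair the equation $\cL v=(V+m)v+i\zeta'u$ with $fv$ and take imaginary parts. The term $(\cL v,fv)$ is real. The multiplier $-\tau$ is $i\partial_t$, and
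\[ \Im(mv,iv_t)=\frac12\iint m_t|v|^2=\frac14\int(\zeta^2)'\cE\,dt. \]
Consequently
\begin{equation}\label{identity}
\int(\zeta^2)'\Bigl(\frac14\cE+\frac12\|f_0^{1/2}u\|_{L^2}^2\Bigr)dt=-\Re\bigl(\zeta'u,(f-f_0)v\bigr)-\Im(Vv,fv)-\Im\bigl(mv,(f+\tau)v\bigr).
\end{equation}
We claim that each term on the right is $\lessapprox\lambda^{-C}\La^{2-\ep/8}$ in absolute value.

\emph{First term.} If $D\le4\kappa$, then $|f-f_0|\lesssim|\sigma|\le D\omega^2$. If $D>4\kappa$ and $f\ne f_0$, then $|\sigma|\approx D^2$, so $|f-f_0|\lesssim\kappa^2\lesssim\omega^2$. Thus $|f-f_0|\lesssim\kappa\omega^2$ everywhere, and the term is $\lesssim\kappa\La^{2/3}\|\zeta'u\|_{Z^0}\|v\|_{Z^0}$.

\emph{Second term.} We have $2i\Im(Vv,fv)=([f,V]v,v)$. The symbol $f/\kappa^2$ has order $0$ in the sense of \eqref{symbol} below. By \eqref{comV}, the term is $\lesssim\kappa^2\La^{-\ep}\|V\|_\beta\|v\|_{Z^0}^2$.

\emph{Third term.} This is a commutator as well. The symbol $f+\tau$ is Lipschitz and vanishes on $\Omega=\{|k|\le\kappa,\ |\tau|\le\kappa^2\}$. Since $(|l|+|\tau|)|\wt m|=|l|M$, the term is at most a constant times
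\[ \iint_{(\xi,\xi')\notin\Omega\times\Omega}|k-j|M(\xi-\xi')|\wt v(\xi)||\wt v(\xi')|\,d\xi\,d\xi'. \]
The integrand is symmetric. Let $v^\sharp$ be the part of $v$ with Fourier support in $\{\nu\ge\kappa/2\}$. Split $u_0$ at frequency $\La$. The low part has norm $O(A)$ in $H^1_\La$, and the high part has norm $O(A\La^{-s_0})$ in $H^{s_0}_\La$. Applying Proposition \ref{linear}(i) to each part gives
\[ \|v^\sharp\|_{Z^{s_0}}\lessapprox\lambda^{-C}\bigl((\La/\kappa)^{\frac12}+\La^{-s_0}\bigr)\lesssim\lambda^{-C}\La^{-\ep/8}. \]
So \eqref{B2} handles the pairs with $\nu\ge\kappa/2$ at one of the points. For the other pairs, suppose $|k|\ge|j|$. A point outside $\Omega$ with $\nu<\kappa/2$ has spatial frequency larger than $\kappa$, so $|k|>\kappa$. Then $|\tau|\le|k|+\kappa^2/4\le k^2/2$ and $\omega(\xi)\gtrsim|k|\gtrsim|k-j|$. By \eqref{prodm} below, these pairs contribute
\[ \lesssim\|\omega\wt v\|_{L^2}\|M*|\wt v|\|_{L^2}\lesssim\La^{\frac23}B\|v\|_{Z^0}^2. \]
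The claim is proved.

The interval $[0,\lambda]$ contributes at most $C(A)\kappa^{2-2s_0}\le C(A)\La^{3/2}$ to the left side of \eqref{identity}. On $[t_1-\lambda,t_1]$ the function $-(\zeta^2)'$ is a probability density. Hence $\cE\lessapprox\lambda^{-C}\La^{2-\ep/8}$ somewhere on that interval, and \eqref{holder} gives
\[ \cE(t_1)\lessapprox\lambda^{-C}\La^{2-\ep/8}+\lambda^{\frac15}\La^2. \]
Take $\lambda$ to be $T_0/2$ times a small negative power of $\La$. Negative times are treated by time reversal. We find that $\sup_{[-T,T]}\cE^{1/2}\lessapprox\La^{1-\ep_1}$ for some $\ep_1>0$ independent of $A$. Therefore
\[ \La\lessapprox B\le\|m\|_{Y^0}^{1/12}\|m\|_{Y^{3/5}}^{11/12}\lessapprox\La^{1-\ep_1/12}, \]
which proves \eqref{goal}. It follows that $\La\le C(A)T^C$, and so
\begin{equation}\label{apriori}
\|\mathcal M_T|u|^2\|_{Y^{3/5}}+\sup_{|t|\le T}\bigl(\|u(t)\|_{X^\delta}+\cE(t)\bigr)\le C(A)T^C.
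\end{equation}

\subsection{Rough data and higher regularity}
Approximate general data by Fourier truncations of $u_0$ and smooth free waves. By \eqref{apriori}, the local theory applies to the resulting solutions with a uniform time step throughout $[-T,T]$. Its continuity statement, used on overlapping intervals, shows that they converge to a solution satisfying \eqref{apriori}. It also gives continuous dependence, with $u$ measured in $C_tH^{s_0}\cap Z^{s_0}_{\rm loc}$. This proves Theorem \ref{roughThm}. With $\delta=0$ it proves Theorem \ref{mainThm} for $s=\frac12$.

By \eqref{B1} and \eqref{apriori}, $m=\mathcal M_T|u|^2\in Y^{11/20}$ depends continuously on the data and has polynomial size in $T$. Thus \eqref{small} holds with $\La$ polynomial in $T$. As $u=U_{V,m}u_0$ on $[-T,T]$, Proposition \ref{linear}(i) gives Theorem \ref{mainThm} for $\frac12<s\le1$. If $s>1$, the case $s=1$ controls $\partial_x|u|^2$ in $C_tL^2$. By \eqref{duhamel}, $m$ then has the same two properties in $Y^1$. We now drop the assumption $\beta\le0$, choose $\bar s\in(s,\beta+\frac32)$, and apply Proposition \ref{linear}(i) with $b=1$. \qed

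\section{Linear Theory Result}\label{secLin}

In this section we prove Proposition \ref{linear}. Write $n=V+m$. We split $V$ into its two travelling waves, and $M$ into the parts where $||\tau|-|l||$ equals $|\tau+l|$ or $|\tau-l|$. The reflection $x\mapsto-x$ exchanges the two cases. In all multilinear estimates we may therefore assume that $V=V^+(x-t)$ and that $\|\lb\tau+l\rb^bM\|_{L^2}\le\|m\|_{Y^b}$.

\subsection{Sums along characteristic lines}
Consider the lines $\ell_\eta=\{(k,\tau):\tau+k=\eta\}$, which multiplication by $V$ preserves. On $\ell_\eta$, with $r=(\mu^2+|\eta|)^{1/2}$, we have
\[ \sigma=k^2-k+\eta,\qquad D\approx r+|k|,\qquad \nu^2=\mu^2+\min\{|\eta|,|\eta-2k|\}\le r^2. \]
For $v\in Z^s$ put
\[ G_v(\eta)=\|a_s(\nu)\omega\wt v\|_{\ell^2(\ell_\eta)},\qquad h_k=\Bigl(\frac{a_s(r)}{a_s(\nu)\omega}\Bigr)^2. \]
Thus $\|G_v\|_{L^2}=\|v\|_{Z^s}$. On $\ell_\eta$, $\wt v$ equals $h_k^{1/2}/a_s(r)$ times a sequence of norm $G_v(\eta)$. Let $\beta_-=\max\{-\beta,0\}$ and
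\[ \Phi(k)=r^{-4\beta}\min\bigl\{(|k|/r^2)^{2-2\beta},(|k|/r^2)^{2\beta_-}\bigr\}. \]

\begin{lem}\label{lines}
For $-\ep\le s\le\bar s$, the following hold on every line.
\begin{enumerate}[(a)]
\item $\sum_k(1+|k|/r)^{2\beta_-}h_k\lesssim1$. In particular, $\|\wt v\|_{\ell^1(\ell_\eta)}\lesssim G_v(\eta)/a_s(r)$.
\item $\sum_k\Phi(k)h_k\lesssim r^{-4\ep}$.
\item $k^2h_k\lesssim r^2J(r)^{2(s-1)_+}$.
\item If $0\le s\le\frac12$, then $\sum_kq^{1/2}h_k\lesssim1$ and $k^2h_k\lesssim w(r)^2q^{-1/2}+w(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
We divide the line into three regions.

\emph{Region $|k|\le2r$.} Here $\nu\approx D\approx r$, so $h_k\approx p(r)^{-2}q^{-2}$. This gives the pointwise bounds. Let $d_k$ be the distance from $k$ to the nearer complex root of $z^2-z+\eta$. If $|\eta|\ge\mu^2$, the roots are $\approx r$ apart and $|\sigma|\gtrsim rd_k$. If $|\eta|<\mu^2$, then $d_k\lesssim r\approx p(r)^2$. In both cases $q\gtrsim1+d_k/p(r)^2$, and hence $\sum q^{1/2}h_k\lesssim1$. For (b), note that $\Phi\lesssim r^{-2-2\beta}$ here.

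\emph{Region $|k|>2r$, $\nu\ge r/2$.} Here $\sigma\approx k^2\approx D^2$, so
\[ q\approx|k|p(k)^{-2},\qquad h_k\approx p(k)^2k^{-2}\lesssim k^{-2}+r^3k^{-4}. \]
This gives (c), and (a) because $2\beta_-<1$. Splitting at $|k|=r^2$, we bound the sum in (b) by $r^{-2-4\beta}+r^{-2-2\beta}$, which suffices since $\beta>-\frac12$. The sum in (d) is $\lesssim p(r)r^{-1/2}\lesssim1$. If $|k|\ge\La$, then $k^2h_k\approx1\lesssim w(r)$. If $|k|<\La$, then $q\approx(|k|/\mu)^3$ and $k^2h_k\approx\mu q^{-2/3}\lesssim w(r)^2q^{-1/2}$.

\emph{Region $|k|>2r$, $\nu<r/2$.} Here $\nu^2=\mu^2+|\eta-2k|$ and $|k|\approx\omega\approx q\approx r^2$. Thus $k^2h_k\approx a_s(r)^2/a_s(\nu)^2$, which gives (c). For $s\le\frac12$ this ratio is at most $w(r)/w(\nu)\lesssim w(r)$. For any fixed $s'>1$ with $s'\ge s$,
\[ \sum h_k\lesssim r^{-4}\sum(r/\nu)^{2s'}\lesssim r^{2s'-4}. \]
Taking $s'=\frac32$ proves (d). Taking $s'=2-\gamma$ bounds the sums in (a) and (b) by $r^{2\beta_--2\gamma}$ and $r^{-4\beta-2\gamma}$. These are acceptable because $\gamma>\beta_-$ and $4\beta+2\gamma>1+2\beta>0$.
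\end{proof}

Multiplication by $m$ couples two lines $\ell_\eta$ and $\ell_{\eta'}$. We mark quantities on the second line with a prime, and write
\[ \theta=\eta-\eta',\qquad \bar r=\max\{r,r'\},\qquad \ur=\min\{r,r'\},\qquad \mathbf M(\theta)=\|M\|_{\ell^2(\ell_\theta)}. \]
For $b>\frac12$ we have $(\bar r/\ur)^{2b}\lesssim1+|\theta|^b(r^{-2b}+r'^{-2b})$ and $\|r^{-2b}\|_{L^2_\eta}\lesssim1$. Young's inequality gives, for arbitrary nonnegative $\mathbf M,G,G'$,
\begin{equation}\label{young}
\iint(\bar r/\ur)^{2b}\,\mathbf M(\theta)G(\eta)G'(\eta')\,d\eta\,d\eta'\lesssim\|\lb\theta\rb^b\mathbf M\|_{L^2}\|G\|_{L^2}\|G'\|_{L^2}.
\end{equation}

\subsection{Products and commutators}

\begin{lem}\label{product}
For $-\ep\le s\le\min\{\bar s,2b\}$,
\begin{equation}\label{prod}
\|nv\|_{\cN^s}\lesssim\bigl(\La^{-\ep}\|V\|_\beta+\La^{-1}\|m\|_{Y^b}\bigr)\|v\|_{Z^s}.
\end{equation}
If also $s\ge0$, then
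\begin{equation}\label{prodm}
\|a_s(\nu)(M*|\wt v|)\|_{L^2}\lesssim\|m\|_{Y^b}\|v\|_{Z^s}.
\end{equation}
\end{lem}

\begin{proof}
We have $a_s(\nu)\le a_s(r)$ if $s\ge0$, and $a_s(\nu)\lesssim a_s(r)J(D)^\ep$ in all cases. By Lemma \ref{lines}(a),
\[ a_s(r)\|M*|\wt v|\|_{\ell^2(\ell_\eta)}\lesssim\int\frac{a_s(r)}{a_s(r')}\mathbf M(\theta)G_v(\eta')\,d\eta'. \]
So \eqref{young} proves both statements about $m$. For $V$, put $\gamma'=\gamma-\ep>\frac12-\beta$. The weight of $\cN^s$ is $\lesssim\La^{\gamma'-1}a_s(r)(r+|k|)^{-\gamma'}$, and
\[ \sum_k(r+|k|)^{-2\gamma'}\lb k-j\rb^{-2\beta}\lesssim(1+|j|/r)^{2\beta_-}. \]
This follows from H\"older's inequality if $\beta\ge0$, and from $\lb k-j\rb\le(r+|k|)(1+|j|/r)$ if $\beta<0$. By Lemma \ref{lines}(a), multiplication by $V$ has Hilbert-Schmidt norm $\lesssim\La^{\gamma'-1}\|V\|_\beta$ between the weighted spaces on each line.
\end{proof}

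Let $\varrho=(\mu^2+|\tau|)^{1/2}$ and $0\le s\le\bar s$. We say that a real, locally Lipschitz symbol $c$ on $\R^2$ has \emph{order} $s$ if
\begin{equation}\label{symbol}
\operatorname{supp}c\subset\{|k|\le\varrho^2/2\},\qquad |c|+\varrho^2|\nabla c|\lesssim a_s(\varrho)a_0(\varrho).
\end{equation}
It has \emph{level} $K\ge1$ if it vanishes for $|\tau|\le(K\La/2)^2$. We write $c_0(k)=c(k,-k^2)$.

\begin{lem}\label{commutator}
If $c$ has order $s$, then
\begin{equation}\label{comV}
|([c,V]v,g)|\lesssim\La^{-\ep}\|V\|_\beta\|v\|_{Z^s}\|g\|_{Z^{-\ep}}.
\end{equation}
If $c$ also has level $K$, then
\begin{align}
|([c,n]v,g)|&\lesssim K^{-\ep}\fe\,\|v\|_{Z^s}\|g\|_{Z^{-\ep}},\label{comn}\\
\|(c-c_0)v\|_{L^\infty_tL^2_x}&\lesssim K^{-\ep}(\log\La)^{\frac12}\|\cL v\|_{\cN^s}.\label{trace}
\end{align}
\end{lem}

\begin{proof}
On the support of $c$ we have $\varrho\approx r\approx\nu$. Hence for $\xi\in\ell_\eta$ and $\xi'\in\ell_{\eta'}$,
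\begin{equation}\label{diff}
|c(\xi)-c(\xi')|\lesssim a_s(\bar r)a_0(\bar r)\min\{1,|\xi-\xi'|/\bar r^2\}.
\end{equation}
Indeed, if $|\xi-\xi'|\ll\bar r^2$, then $r\approx\bar r$ along the segment joining the points. For a symbol of level $K$, the difference vanishes unless $\bar r\gtrsim K\La$.

For $V$, both points lie on one line. Let $h$ and $h^*$ be the weights for the exponents $s$ and $-\ep$. By Cauchy-Schwarz, the line contributes at most a constant times
\[ \|V\|_\beta J(r)^\ep\Bigl(\sum_{k,j}\lb k-j\rb^{-2\beta}\min\{1,|k-j|/r^2\}^2\,h_jh^*_k\Bigr)^{\frac12}G_v(\eta)G_g(\eta). \]
The coefficient of $h_jh_k^*$ is $\lesssim\Phi(k-j)\lesssim\Phi(k)+\Phi(j)$. By Lemma \ref{lines}(a) and (b), the sum is $\lesssim r^{-4\ep}$. Since $J(r)^\ep r^{-2\ep}\lesssim(r+\La)^{-\ep}$, we obtain \eqref{comV} and the part of \eqref{comn} involving $V$.

For $m$, place $g$ on $\ell_\eta$ and $v$ on $\ell_{\eta'}$. By \eqref{diff}, the kernel is $\lesssim a_s(\bar r)\bar r^{-2}(|k|+|j|)M(\xi-\xi')$. Estimate the factor carrying $|k|$ or $|j|$ in $\ell^2$ by Lemma \ref{lines}(c), and the other factor in $\ell^1$. The two lines contribute $\mathbf M(\theta)G_g(\eta)G_v(\eta')$ times
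\[ \frac{a_s(\bar r)J(r')^{(s-1)_+}}{\bar r\,a_s(r')\,a_{-\ep}(r)}\lesssim\frac1{\bar r}\cdot\frac{\bar r}{r'}J(\bar r)^{\bar s-1}\cdot\frac{\bar r}rJ(\bar r)^\ep\lesssim\frac{K^{-\ep}}\La\cdot\frac{\bar r}{\ur}. \]
Here we used $\bar r\gtrsim K\La$ and $\bar s+2\ep\le2$. Now apply \eqref{young}.

For \eqref{trace}, note that $c-c_0$ vanishes unless $D\gtrsim K\La$, and that $|c-c_0|\lesssim a_s(D)|\sigma|/D^2$. The latter is immediate if $|\sigma|\ge D^2/10$, and otherwise follows from the gradient bound. Thus
\[ \frac{|c-c_0|^2}{\sigma^2}\cdot\frac{\La^2J(D)^{2\gamma}}{a_s(\nu)^2}\lesssim\nu^{-2}J(\nu)^{2-2\bar s}J(D)^{2\bar s+2\gamma-4}\lesssim K^{-2\ep}\nu^{-2}J(\nu)^{2-2\bar s}. \]
For each $k$, the integral of this in $\tau$ is $\lesssim K^{-2\ep}\log\La$. Cauchy-Schwarz in $\tau$ finishes the proof.
\end{proof}

\subsection{Smooth potentials}
We begin with an elliptic inequality. Since $\nu\le D$, we have $a_s(\nu)p(D)\le J(\nu)^s$. This is $\lesssim J(k)^{s_+}$ if $|\tau|\le2k^2+2\La^2$. In the remaining region $p(D)\lesssim|\sigma|/(D+\La)$. Hence
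\begin{equation}\label{elliptic}
\|v\|_{Z^s}\lesssim\|v\|_{L^2_tH^{s_+}_\La}+\Bigl\|\frac{a_s(\nu)}{D+\La}\wt{\cL v}\Bigr\|_{L^2},
\end{equation}
and the last term is at most $\|\cL v\|_{\cN^s}$.

Suppose that $V$ is smooth, that $\wt m$ is smooth and compactly supported, and that \eqref{small} holds. Let $g$ be a smooth solution of $\cL g=ng$ with $\|g(t)\|_{L^2}=1$. For every interval $I$ of length at most one,
\begin{equation}\label{dual}
\|1_Ig\|_{Z^{-\ep}}\lesssim1.
\end{equation}
Indeed, $\cL(1_Ig)$ is the sum of $n1_Ig$ and two Dirac masses in time with coefficients of unit $L^2$ norm. The Dirac masses contribute $O(1)$ to \eqref{elliptic}, because $\int J(\nu)^{-2\ep}(D+\La)^{-2}d\tau\lesssim1$ uniformly in $k$. The left side of \eqref{dual} is finite, so $n1_Ig$ can be absorbed using \eqref{prod}.

Let $0\le s\le\min\{\bar s,2b\}$, and let $u$ solve $\cL u=nu+F$, with smooth data and with $F$ smooth and rapidly decaying. All Sobolev norms of $u$ and of its time derivatives grow at most polynomially, so $S=\|u\|_{\cZ^s_T}$ is finite. Set
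\[ S_0=\sup_te^{-|t|/T}\|u(t)\|_{H^s_\La},\qquad S_F=\sup_{t_0}e^{-|t_0|/T}\|J(\nu)^s\wt{\chi_{t_0}F}\|_{L^2}. \]
The function $v=\chi_{t_0}u$ satisfies $\cL v=nv+i\chi_{t_0}'u+\chi_{t_0}F$. By \eqref{prod} and $\|\cdot\|_{\cN^s}\le\La^{-1}\|\cdot\|_{Z^s}$,
\begin{equation}\label{Lv}
\|\cL v\|_{\cN^s}\lesssim\fe\,e^{|t_0|/T}S+\|\chi_{t_0}F\|_{\cN^s}.
\end{equation}
Inserting this in \eqref{elliptic} and absorbing $\fe S$, we get
\begin{equation}\label{SS0}
S\lesssim S_0+\sup_{t_0}e^{-|t_0|/T}\|\chi_{t_0}F\|_{\cN^s}\le S_0+S_F.
\end{equation}
This step uses only the finiteness of $S$, and no smoothness.

Let $c$ have order $s$ and level $K$. Then
\[ (\cL-n)cv=[c,n]v+ic(\chi_{t_0}'u)+c(\chi_{t_0}F). \]
Let $I$ have endpoints $t_0$ and $t_1$, with $|t_1-t_0|\le1$. We pair this equation with $1_Ig$, where $g$ is as in \eqref{dual}. Since $n$ is real, the left side gives the increment of $i\int cv\,\bar g\,dx$ over $I$. The commutator is estimated by \eqref{comn}, and the last term by $S_F$. On $I$ we have $c(\chi_{t_0}'u)=[\psi(\cdot-t_0),c](\chi_{t_0}'u)$. The $L^2$ norm of the latter function is $\lesssim(K\La)^{-2}\|\chi_{t_0}'u\|_{Z^s}$, because $|\partial_\tau c|\lesssim(K\La)^{-2}a_s(\nu)$. Taking the supremum over $g$,
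\[ \|cv(t_1)\|_{L^2}\le\|cv(t_0)\|_{L^2}+Ce^{|t_0|/T}(K^{-\ep}\fe S+S_F). \]
By \eqref{trace} and \eqref{Lv}, we may replace $cv$ by $c_0u$ at both times, at the cost of a factor $\log\La$ in the error. Summing over unit intervals gives
\begin{equation}\label{flux}
\|c_0u(t)\|_{L^2}\le\|c_0u(0)\|_{L^2}+CT(\log\La)e^{|t|/T}(K^{-\ep}\fe S+S_F).
\end{equation}

First take $c=a_s(\varrho)(1-\psi(\tau/\La^2))\psi(4k/\varrho^2)$ and $K=1$. Then $1+c_0(k)\approx J(k)^s$. Combine \eqref{flux} with \eqref{SS0} and the mass inequality $\bigl|\frac d{dt}\|u\|_{L^2}\bigr|\le\|F\|_{L^2}$. If $c_*$ is small, we conclude that
\begin{equation}\label{linest}
\|u\|_{\cZ^s_T}\lesssim\|u(0)\|_{H^s_\La}+T(\log\La)S_F.
\end{equation}
For $F=0$ this is the estimate in (i). For $F=(m-m')U_{V,m'}u_0$, together with \eqref{prodm}, it gives (ii).

Next take $F=0$ and $c=K^{s_0-12\delta}\psi_K(|\tau|^{1/2})\psi(4k/\varrho^2)$. This symbol has order $s_0$ and level $K$, and $K^{18\delta}c_0=K^{\frac12+5\delta}\psi_K(|k|)$. Since $18\delta\le\ep$, \eqref{flux} and \eqref{linest} give (iii).

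\subsection{Rough potentials}
Decrease $c_*$, so that the preceding estimates hold with $2T$ in place of $T$ for all smooth potentials near $(V,m)$. Let $n_i=V_i+m_i$ be smooth potentials with $(V_i,m_i)\to(V,m)$ in $\cV\times Y^b$. Let $g_i$ solve $\cL g_i=n_ig_i$, with a fixed smooth value at a fixed time.

The $g_i$ are bounded in $\cZ^{s'}_{2T}$ for $s'=\min\{\bar s,2b\}>\max\{s,1\}$. In particular, each spatial Fourier coefficient is bounded in $H^1_{\rm loc}(\R)$. A subsequence therefore converges in $C_{\rm loc}H^s$, and weakly in $Z^{s'}_{\rm loc}$. By \eqref{prod}, the limit $g$ solves $\cL g=ng$.

Let $u\in C_tL^2\cap Z^0_{\rm loc}$ be any solution on an interval, and let $\zeta(t)$ be a real test function there. Then
\[ \Bigl|\iint\zeta'u\bar g_i\Bigr|=|((n-n_i)u,\zeta g_i)|\to0, \]
by \eqref{prod} with $s=0$ and \eqref{embed} with $s=1$. So $\int u\bar g\,dx$ is constant. Since the value of $g$ at any one time is an arbitrary smooth function, this proves uniqueness. The estimates in (i)--(iii) pass to the limit for smooth data, and they extend to all data by Fourier truncation.

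It remains to prove continuity in $(V,m)$. By the uniform bound, we may take $u_0$ smooth. Let $n_i\to n$ be arbitrary admissible potentials, with solutions $u_i$ and $u$. Compactness and uniqueness give $u_i\to u$ in $C_{\rm loc}H^s$. The bound in $\cZ^s_{2T}$ then shows that $\sup_te^{-|t|/T}\|u_i(t)-u(t)\|_{H^s}\to0$. Apply the first inequality of \eqref{SS0} to $u_i-u$, with potential $n_i$ and $F=(n_i-n)u$. By \eqref{prod}, $u_i\to u$ in $\cZ^s_T$. \qed

\section{Proof of Proposition \ref{bilinear}}\label{secBil}

As before, it is enough to treat the sign $+$. Place $v$ at frequency $k$ on $\ell_\eta$ and $g$ at frequency $j$ on $\ell_{\eta'}$. For dyadic $L\ge1$ put
\[ l=k-j,\qquad N=\mu+|k|+|j|,\qquad \Delta=\bigl||k|-|j|\bigr|,\qquad R=L^{\frac12}J(N)^{8\delta}, \]
and let $\cR_L=\{(k,j):\Delta\le10Rp(N)^2\}$. This set depends only on the spatial frequencies.

\subsection{Nearly resonant case}
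We prove the following estimate for functions of $x$ alone:
\begin{equation}\label{near}
\Bigl\|\sum_{(k,j)\in\cR_L,\ k-j=l}|l||\widehat v(k)||\widehat g(j)|\Bigr\|_{\ell^2_l}\lesssim\La L^{\frac38}\|v\|_{H^{s_0}_\La}\|g\|_{X^\delta_\La}.
\end{equation}
By Cauchy-Schwarz, a subset of $\cR_L$ is acceptable if, for each $l\ne0$, the sum
\[ \Sigma_l=\sum_{k-j=l}l^2J(k)^{-2s_0}J(j)^{-2s_0} \]
over that subset is $\lesssim\La^2L^{3/4}$.

Suppose first that $J(k)$ and $J(j)$ differ by a factor of more than $4$. Then $\Delta\approx|l|\approx N\gtrsim\La$, so membership in $\cR_L$ forces $|l|^{1-8\delta}\lesssim L^{1/2}$. Summing over the smaller frequency gives $\Sigma_l\lesssim\La^2|l|^{1+4\delta}\log|l|\lesssim\La^2L^{3/4}$.

Now suppose that $J(k)\approx J(j)\approx J(N)$. Fix $l$ and a dyadic range for $N$. If $kj\ge0$, there are $O(N)$ pairs, and $|l|=\Delta\lesssim Rp(N)^2$. If $kj<0$, then $|k+j|=\Delta$, so there are $O(Rp(N)^2)$ pairs, and $|l|\le N$. In both cases the number of pairs is $\lesssim Rp(N)^2N/|l|$. Since $Np(N)=\La J(N)$, their contribution to $\Sigma_l$ is
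\[ \lesssim\La^2L^{\frac12}J(N)^{12\delta}\,|l|/N. \]
Let $C_1$ be a large constant. The dyadic $N\gtrsim|l|$ with $J(N)\le C_1L^2$ contribute $\lesssim\La^2L^{\frac12+24\delta}$, which is acceptable. If $J(N)>C_1L^2$, then $\Delta\lesssim R\le J(N)^{1/3}$. For $kj\ge0$ this gives $|l|/N\lesssim J(N)^{-2/3}$, and the sum is again acceptable.

There remain the pairs with $kj<0$ and $J(N)>C_1L^2$, where we use the second part of the $X^\delta_\La$ norm. Put $K=|l|/(2\La)\approx J(N)$. Then $||j|-K\La|=\Delta/2\lesssim K^{1/3}$, so $\psi_K(|j|)=1$. Each $k$ occurs for only $O(R)$ values of $l$, because $|2k-l|=\Delta$. By Cauchy-Schwarz, the square of this part of \eqref{near} is
\[ \lesssim\|g\|_{X^\delta_\La}^2\sum_k(\La J(k))^2J(k)^{-1-10\delta}L^{\frac12}J(k)^{8\delta}|\widehat v(k)|^2=\La^2L^{\frac12}\|g\|_{X^\delta_\La}^2\|v\|_{H^{s_0}_\La}^2. \]
This proves \eqref{near}.

\subsection{Nonresonant case}
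Fix two lines, and let $1\le Q\lesssim\bar r$. We claim that the pairs with $\max\{q,q'\}\gtrsim Q$ satisfy
\begin{equation}\label{far}
\Bigl\|\sum_{k-j=l}|l||\wt v(\xi)||\wt g(\xi')|\Bigr\|_{\ell^2_l}\lesssim\La Q^{-\frac14}J(\bar r)^{2\delta}\,\frac{\bar r}{\ur}\,G_v(\eta)G_g(\eta').
\end{equation}
For such pairs, Lemma \ref{lines}(d) gives
\[ k^2h_k\lesssim w(\bar r)^2(q^{-\frac12}+\bar r^{-\frac12})\lesssim w(\bar r)^2Q^{-\frac12}q'^{\frac12}, \]
and similarly with the two points exchanged. The summation bound in the same lemma yields $l^2\sum_{k-j=l}h_kh'_j\lesssim w(\bar r)^2Q^{-1/2}$. Now \eqref{far} follows from Cauchy-Schwarz and
\[ \frac{w(\bar r)}{a_{s_0}(r)a_{s_0}(r')}\le\La J(\bar r)^{2\delta}\,\frac{\bar r}{\ur}. \]

Next we show that each pair with $(k,j)\notin\cR_L$ satisfies one of the following:
\begin{enumerate}[(I)]
\item $\max\{q,q'\}\gtrsim\bar r$;
\item $J(\bar r)\lesssim J(N)$ and $\max\{q,q'\}\gtrsim R$;
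\item $J(\bar r)\lesssim J(N)$ and $|\theta|\ge\Delta N/8$.
\end{enumerate}
If $\bar r\gg N+\La$, the point on the line with the larger $r$ has $|\sigma|\approx D^2\approx\bar r^2$, and (I) holds. Otherwise $J(\bar r)\lesssim J(N)$. The condition $\Delta>10p(N)^2$ forces $|k|+|j|\ge\mu$ and $|k+j|\ge10$. Therefore
\[ |\sigma-\sigma'-\theta|=|k-j||k+j-1|\ge\Delta N/4. \]
If (III) fails, one of the points, say $\xi$, has $|\sigma|\ge\Delta N/16$. At this point $D\gtrsim N$, since either $|k|\approx N$ or $\Delta\approx N$. If $D\approx N$, then $q\gtrsim\Delta/p(N)^2\ge R$. If $D\gg N$, then $|\sigma|\approx D^2$ and $q\approx D/p(D)^2\ge N/p(N)^2\ge R$. So (II) holds.

\subsection{Summation}
For \eqref{B1}, restrict the output to $L\le\lb\theta\rb<2L$ and split it using $\cR_L$. By \eqref{near} at each time and \eqref{embed}, the nearly resonant part has $L^2$ norm $\lesssim\La L^{3/8}\|v\|_{Z^{s_0}}\|g\|_{L^\infty_tX^\delta_\La}$.

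For the other part, (III) is impossible because $\Delta N\ge\Delta^2\ge100L$. Also $L\lesssim\bar r^2$. Thus \eqref{far} applies with $Q=L^{\frac12-4\delta}J(\bar r)^{8\delta}$. By duality and \eqref{young} with exponent $0.51$, this part has $L^2$ norm
\[ \lesssim\La L^{0.51-\frac18+\delta}\|v\|_{Z^{s_0}}\|g\|_{Z^{s_0}}. \]
Both exponents of $L$ are less than $\frac25$, so summing in $L$ proves \eqref{B1}.

For \eqref{B2}, split using $\cR_1$. On $\cR_1$, apply Young's inequality in the time frequency, noting that $\|M\|_{\ell^2_lL^1_\tau}\lesssim\|m\|_{Y^{11/20}}$. Then apply \eqref{near} to the sequences $\|\wt v(k,\cdot)\|_{L^2}$ and $\|\wt g(j,\cdot)\|_{L^2}$. Their norms in $H^{s_0}_\La$ and $X^\delta_\La$ are bounded by constant multiples of $\|v\|_{Z^{s_0}}$ and $\|g\|_{L^2_tX^\delta_\La}$.

Off $\cR_1$, use \eqref{far} with $Q=J(\bar r)^{8\delta}$ in cases (I) and (II). In case (III) we have $J(\bar r)\lesssim\lb\theta\rb$, and we take $Q=1$. In every case the two lines contribute
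\[ \lesssim\La\lb\theta\rb^{2\delta}(\bar r/\ur)\,\mathbf M(\theta)G_v(\eta)G_g(\eta'). \]
Since $\frac{11}{20}-2\delta>\frac12$, \eqref{young} completes the proof. \qed

\section{Proof of Theorem \ref{sharpThm}}

In both cases below, $u_N$ is the smooth solution with $u_0=1$ and free wave $V_N$, and $m_N=n_N-V_N$. Fix a real $\varphi\in C_c^\infty(0,T)$ with $\int\varphi=1$.

\subsection{The case $\beta\le-\frac12$}
The mechanism is the familiar appearance of an effective potential under rapid oscillation. Let
\[ \phi_N=(\log N)^{-\frac12}\sum_{N\le|k|\le N^2}|k|^{-\frac12}e^{ik(x-t)},\qquad V_N=\partial_x\phi_N,\qquad W_N=\partial_x^{-1}\phi_N. \]
The data of $V_N$ tend to zero in $\cW^\beta$. Also $\|\phi_N(t)\|_{L^2}^2\to4\pi$ and $\|W_N\|_{L^\infty}\to0$.

We first bound $u_N$ uniformly. Integrating along characteristics, we can write $n_N=\partial_xz$ with $\|z(t)\|_{L^2}\lesssim1+\int_0^t\|u_N\|_{L^4}^2$. The conserved quantity $E-P$ vanishes at time zero, so
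\[ \|\partial_xu_N\|_{L^2}^2-\Im\int\bar u_N\partial_xu_N+2\|n_N^-\|_{L^2}^2=\int z\,\partial_x|u_N|^2\lesssim\|z\|_{L^2}\|u_N\|_{H^1}^{\frac32}. \]
Here we used conservation of mass and the Gagliardo-Nirenberg inequality. It follows that
\[ \|u_N\|_{L^4}^2\lesssim\|u_N\|_{H^1}^{\frac12}\lesssim1+\|z\|_{L^2}. \]
By Gr\"onwall's inequality, $u_N$ is bounded in $L^\infty([0,T];H^1)$. Hence $m_N$ is bounded in $L^\infty_tL^2$, and $\partial_tu_N$ in $L^\infty_tH^{-1}$.

Suppose that $u_N\to1$ as distributions. By compactness, the convergence is uniform on $[0,T]\times\T$. Since $m_N$ has mean zero, testing the Schr\"odinger equation with $\varphi$ gives
\[ \iint\varphi V_Nu_N\to0. \]
Now test it with $\varphi W_N$. The left side is
\[ \iint\bigl(-i\varphi'W_N+i\varphi\phi_N+\varphi V_N\bigr)u_N\to0, \]
because $\phi_N$ has mean zero and is bounded in $L^2$. After an integration by parts, the right side is
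\[ \iint\varphi\bigl(-\phi_N^2u_N-\phi_NW_N\partial_xu_N+m_NW_Nu_N\bigr)\to-4\pi. \]
This is a contradiction.

\subsection{The case $-\frac12<\beta\le s-\frac32$}
Here $s>1$. A similar limit on the regularity of $u$ is known for time-independent potentials \cite{MWZ}. Since $\sum_k\lb k\rb^{2(s-2-\beta)}$ diverges, there are real mean-zero trigonometric polynomials $\phi_N$ that tend to zero in $\FL^{\beta,\infty}$ and have $\|\phi_N\|_{H^{s-2}}=1$. Take $V_N=\phi_N(x-t)$.

Suppose that $u_N\to1$ in $C([0,T];H^s)$. Then $m_N\to0$ in $C([0,T];H^{s-1})$, and
\[ A_N(y)=\int\varphi(t)u_N(y+t,t)\,dt\to1\quad\text{in }H^s. \]
Integrating the Schr\"odinger equation along the same lines gives
\[ \phi_NA_N=\int\bigl(-i\varphi'u_N-i\varphi\,\partial_xu_N+\varphi\,\partial_x^2u_N-\varphi\,m_Nu_N\bigr)(y+t,t)\,dt\to0\quad\text{in }H^{s-2}. \]
For large $N$ the functions $1/A_N$ are bounded in $H^s$. Since $s>1$, they are bounded multipliers on $H^{s-2}$. Thus $\phi_N\to0$ in $H^{s-2}$, which is again a contradiction. \qed

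\end{document}
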